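\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Betti}{\mathrm{Betti}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[Uniquely presented gluings]{Uniquely presented gluings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

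\begin{abstract}
Garc\'{\i}a-S\'anchez and Ojeda found the Betti elements of a gluing of two affine semigroups and determined when the gluing has only one minimal presentation. We give a short, self-contained proof of both theorems. The first is read directly from the graphs of factorizations, without any presentation of the gluing. The second then reduces to two counts of factorizations.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of R\'edei \cite{Redei}, finitely many relations suffice to define a finitely generated commutative monoid. For an affine semigroup, the minimal sets of relations are governed by the Betti elements, those whose graph of factorizations is disconnected (see \cite{Eliahou} and \cite[Chapter 9]{RGS99}). Whether there is only one such set is a question that also arises for toric ideals and for Markov bases in statistics (see \cite{CKT, TA}).

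Gluings, which Rosales \cite{Ros97} introduced as an extension of a construction of Delorme \cite{Delorme}, are a standard way of building an affine semigroup from two smaller ones. Garc\'{\i}a-S\'anchez and Ojeda proved that a gluing inherits the Betti elements of its two pieces and acquires only the element along which they are glued \cite[Theorem 10]{GO}. From this they characterized the uniquely presented gluings \cite[Theorem 12]{GO}. Their first proof rests on Rosales's presentation of a gluing \cite[Theorem 1.4]{Ros97} and on its refinement to a minimal presentation. The second rests on a study of the minimal Betti elements.

Other approaches have appeared since. Bullejos and Garc\'{\i}a-S\'anchez \cite{BG} extended the description of the Betti elements to monoids with the ascending chain condition on principal ideals. Garc\'{\i}a-Garc\'{\i}a, Moreno-Fr\'{\i}as and Vigneron-Tenorio \cite{GMV} used the generators of the ideal of a gluing to analyze its complexes of factorizations, and obtained a variant of the uniqueness criterion. Minimal free resolutions of gluings were constructed by Gimenez and Srinivasan \cite{GS} and by \c{S}ahin and Stella \cite{SS}, and both theorems are recovered from the resolution in \cite{SS}.

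The purpose of this note is to show that a presentation of the gluing, minimal Betti elements and resolutions can all be dispensed with. We find the Betti elements from their definition, by means of one retraction of graphs and one explicit path. This step uses no induction and no finiteness hypothesis. The uniqueness criterion then follows from a single chain of equivalences, in which each sign in the criterion corresponds to one count of factorizations.

Both devices have precedents. The retraction turns into a map of graphs a substitution made in the proof of \cite[Theorem 10]{GO}. The path follows the telescoping identity by which Rosales's theorem is proved in \cite[Proposition 2]{GMV}, and similar paths occur in \cite[Lemmas 3 and 4]{GMV}. Our contribution is to apply them directly to the graphs and to replace the rest of the argument by counting.

Section \ref{Sect-pre} fixes the notation. Section \ref{Sect-Betti} contains two known facts about Betti elements, which do not involve gluings and which we prove for completeness. The main results are Theorems \ref{Th-Betti} and \ref{Th-unique} in Section \ref{Sect-glue}. In the last section we illustrate the counting on numerical semigroups.

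\section{Preliminaries}\label{Sect-pre}

Let $S$ be a commutative cancellative monoid with $S\cap(-S)=\{0\}$, generated by a set $A=\{\ba_1,\ldots,\ba_r\}$ of nonzero elements, and let $G(S)$ be its group of differences. Every affine semigroup is of this kind. All the notions below refer to $A$. One normally takes $A$ to be the minimal system of generators, but the proofs do not need this. The absence of units is used in the following form: \emph{a sum of elements of $S$ vanishes only if every summand does}.

Define $\varphi:\mathbb N^r\to S$ by $\varphi(\bz)=\sum_j z_j\ba_j$. The elements of $\Z(\bs)=\varphi^{-1}(\bs)$ are the \emph{factorizations} of $\bs$. No two of them are comparable in $\mathbb N^r$, so $\Z(\bs)$ is finite by Dickson's lemma. We write $\ell(\bs)$ for the largest value of $\sum_j z_j$ on $\Z(\bs)$. Note that $\ell(\bs-\ba_j)<\ell(\bs)$ whenever $\bs-\ba_j\in S$.

Two factorizations \emph{share} the generator $\ba_j$ if both have nonzero $j$th coordinate. Let $\nabla_{\bs}$ be the graph on $\Z(\bs)$ in which distinct factorizations are adjacent when they share a generator. (Its components are called $\mathcal R$-classes in \cite{GO}.) We call $\bs$ a \emph{Betti element} if $\nabla_{\bs}$ is disconnected, and we denote the set of these elements by $\Betti(S)$. A Betti element is nonzero and has at least two factorizations.

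A \emph{relation} is an unordered pair of distinct factorizations of the same element. A set $\rho$ of relations is a \emph{presentation} if it generates the kernel congruence of $\varphi$. This means that any two factorizations of the same element are linked by a sequence of steps $\bp+\bw\to\bq+\bw$, with $\{\bp,\bq\}\in\rho$ and $\bw\in\mathbb N^r$. The monoid is \emph{uniquely presented} if exactly one presentation is minimal with respect to inclusion.

\section{Betti elements and minimal presentations}\label{Sect-Betti}

The first fact is \cite[Lemma 1]{GO}. The second comes from the classical description of minimal presentations (see \cite{Eliahou}, \cite[Chapter 9]{RGS99} and \cite[Section 3]{GO}).

\begin{lemma}\label{Lem-below}
If $\#\Z(\bs)\geq 2$, then $\bs-\bb\in S$ for some $\bb\in\Betti(S)$.
\end{lemma}

\begin{proof}
If $\bs$ is a Betti element, take $\bb=\bs$. Otherwise $\nabla_{\bs}$ has an edge. Removing a shared generator $\ba_j$ from its ends gives two factorizations of $\bs-\ba_j$, and we conclude by induction on $\ell(\bs)$.
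\end{proof}

\begin{proposition}\label{Prop-two}
The monoid $S$ is uniquely presented if and only if $\#\Z(\bb)=2$ for every $\bb\in\Betti(S)$.
\end{proposition}

\begin{proof}
We claim that $\rho$ is a presentation if and only if each $\nabla_{\bs}$ becomes connected when the pairs of $\rho$ contained in $\Z(\bs)$ are added as edges. This is necessary, because a step $\bp+\bw\to\bq+\bw$ is a pair of $\rho$ if $\bw=0$ and an edge of $\nabla_{\bs}$ if $\bw\neq0$. It is sufficient by induction on $\ell(\bs)$: two factorizations sharing $\ba_j$ are translates of two factorizations of $\bs-\ba_j$, so they are linked by steps.

Thus a minimal presentation amounts to an independent choice, for each Betti element $\bb$, of relations forming a spanning tree on the components of $\nabla_{\bb}$. If $\#\Z(\bb)=2$, there is only one choice. If $\#\Z(\bb)\geq3$, delete one relation from such a tree. This splits $\Z(\bb)$ into two parts, and any of the two or more pairs with an end in each part completes the tree again.
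\end{proof}

\section{Gluings}\label{Sect-glue}

Partition $A$ into nonempty sets $A_1$ and $A_2$, generating submonoids $S_1$ and $S_2$. Throughout this section $S$ is the \emph{gluing} of $S_1$ and $S_2$, that is,
\[
G(S_1)\cap G(S_2)=\bd\mathbb Z\quad\text{for some nonzero }\bd\in S_1\cap S_2 .
\]
We write the elements of $\mathbb N^r$ as $\bx+\by$, where $\bx$ always involves only generators in $A_1$ and $\by$ only generators in $A_2$. Let $\Z_i(\bs)\subseteq\Z(\bs)$ consist of the factorizations that involve only $A_i$. For $\bs\in S_i$, the graph of $\bs$ in $S_i$ is the subgraph $\nabla^i_{\bs}$ of $\nabla_{\bs}$ induced on $\Z_i(\bs)$. Fix
\[
\bu\in\Z_1(\bd)\quad\text{and}\quad\bv\in\Z_2(\bd).
\]
Both are nonzero. Everything said about $S_1$ applies to $S_2$ by symmetry.

\begin{lemma}\label{Lem-glue}
Let $\bs\in S_1$.
\begin{enumerate}[(a)]
\item If $\bx+\by\in\Z(\bs)$, then $\varphi(\by)=k\bd$ for a unique $k\in\mathbb N$, and $k=0$ only if $\by=0$.
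\item The conditions $\Z(\bs)\neq\Z_1(\bs)$, $\bs-\bd\in S_1$ and $\bs-\bd\in S$ are equivalent.
\item $\Z(\bd)$ is the disjoint union of $\Z_1(\bd)$ and $\Z_2(\bd)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\varphi(\by)=\bs-\varphi(\bx)\in G(S_1)\cap G(S_2)=\bd\mathbb Z$, and (a) follows from the absence of units. If $\by\neq0$, then
\[
\bs-\bd=\varphi(\bx)+(k-1)\bd\in S_1 .
\]
For $\bs=\bd$ this forces $\bx=0$, which gives (c). To complete (b), note that if $\bs-\bd=\varphi(\bw)$, then $\bw+\bv\in\Z(\bs)\setminus\Z_1(\bs)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 10]{GO}}]\label{Th-Betti}
Let $S$ be the gluing of $S_1$ and $S_2$, with $\bd$ as above. Then
\[
\Betti(S)=\Betti(S_1)\cup\Betti(S_2)\cup\{\bd\}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{Lem-glue}(c), no path in $\nabla_{\bd}$ joins $\bu$ to $\bv$, so $\bd\in\Betti(S)$.

For $\bs\in S_1$, Lemma \ref{Lem-glue}(a) defines a retraction
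\[
\Z(\bs)\longrightarrow\Z_1(\bs),\qquad \bx+\by\longmapsto\bx+k\bu,\quad\text{where }\varphi(\by)=k\bd .
\]
If two factorizations share a generator in $A_1$, so do their images. If they share one in $A_2$, both images contain $\bu$. Hence $\nabla^1_{\bs}$ is connected whenever $\nabla_{\bs}$ is. This proves $\Betti(S_1)\subseteq\Betti(S)$, and likewise for $S_2$.

Now let $\bs\in S$ lie outside $\Betti(S_1)\cup\Betti(S_2)\cup\{\bd\}$, and take $\bx+\by$ and $\bx'+\by'$ in $\Z(\bs)$. Then $\varphi(\bx)-\varphi(\bx')=\varphi(\by')-\varphi(\by)=k\bd$ for some integer $k$. After interchanging the two factorizations if necessary, $k\geq0$. Consider the following sequence in $\Z(\bs)$:
\[
\bx+\by,\quad \bz_0,\ \bz_1,\ \ldots,\ \bz_k,\quad \bx'+\by',
\qquad\text{where }\bz_j=\bx'+(k-j)\bu+j\bv+\by .
\]
The first two terms both contain $\by$. So either they share a generator, or $\by=0$ and they lie in the connected graph $\nabla^1_{\bs}$. Similarly, the last two terms both contain $\bx'$, so they share a generator or lie in the connected graph $\nabla^2_{\bs}$. Finally, $\bz_j$ and $\bz_{j+1}$ both contain $\bz_j-\bu=\bz_{j+1}-\bv$, which is a factorization of $\bs-\bd\neq0$, so they share a generator. Therefore $\nabla_{\bs}$ is connected.
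\end{proof}

\begin{theorem}[{\cite[Theorem 12]{GO}}]\label{Th-unique}
Let $S$ be the gluing of $S_1$ and $S_2$, with $\bd$ as above, and put $B=\Betti(S_1)\cup\Betti(S_2)$. Then $S$ is uniquely presented if and only if
\begin{enumerate}[(a)]
\item both $S_1$ and $S_2$ are uniquely presented, and
\item neither $\ba-\bd$ nor $\bd-\ba$ belongs to $S$, for any $\ba\in B$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{Prop-two} and Theorem \ref{Th-Betti}, $S$ is uniquely presented if and only if $\bd$ and all the elements of $B$ have exactly two factorizations in $S$.

If $\ba\in\Betti(S_i)$, the subset $\Z_i(\ba)$ of $\Z(\ba)$ already has at least two elements. So Lemma \ref{Lem-glue}(b) gives
\begin{equation}\label{eq-a}
\#\Z(\ba)=2\iff \#\Z_i(\ba)=2\ \text{ and }\ \ba-\bd\notin S .
\end{equation}
For $\bd$ we have
\begin{equation}\label{eq-d}
\#\Z(\bd)=2\iff \bd-\ba\notin S\ \text{ for all }\ba\in B .
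\end{equation}
Indeed, if $\#\Z(\bd)>2$, then $\#\Z_i(\bd)\geq2$ for some $i$ by Lemma \ref{Lem-glue}(c), and Lemma \ref{Lem-below} applied to $S_i$ gives $\ba\in B$ with $\bd-\ba\in S$. Conversely, suppose that $\bd-\ba=\varphi(\bw)$ with, say, $\ba\in\Betti(S_1)$. Two distinct elements $\bx,\bx'$ of $\Z_1(\ba)$ are nonzero, so $\bx+\bw$, $\bx'+\bw$ and $\bv$ are three different factorizations of $\bd$.

By Proposition \ref{Prop-two} for $S_1$ and $S_2$, the right-hand sides of \eqref{eq-a}, for all $\ba\in B$, and of \eqref{eq-d} together say exactly (a) and (b).
\end{proof}

\begin{remark}
The proofs of Lemma \ref{Lem-glue} and Theorem \ref{Th-Betti} use only cancellation and the absence of units. They remain valid word for word when $A$ is infinite and factorizations are finitely supported, with no chain condition on $S$. In that generality the relations at Betti elements need not form a presentation (see \cite{CGOP}), so the argument through minimal presentations is not available.
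\end{remark}

\begin{example}
Both signs are needed in Theorem \ref{Th-unique}. The numerical semigroup $\langle4,6,9\rangle$ has Betti elements $12$ and $18$. It is not uniquely presented, because $18$ has the three factorizations $(3,1,0)$, $(0,3,0)$ and $(0,0,2)$. Viewed as the gluing of $\langle4,6\rangle$ and $\langle9\rangle$, it has $\bd=18$ and $B=\{12\}$, and only the condition $\bd-\ba\notin S$ fails. Viewed as the gluing of $\langle6,9\rangle$ and $\langle4\rangle$, it has $\bd=12$ and $B=\{18\}$, and only the condition $\ba-\bd\notin S$ fails.
\end{example}

\section{Numerical semigroups with three generators}\label{Sect-NS}

Let $m_1,m_2>1$ be coprime integers, let $b,c\in\mathbb N$ with $b+c\geq2$, and let $a\geq2$ be coprime to $e=bm_1+cm_2$. The semigroups $\langle am_1,am_2,e\rangle$ obtained in this way are the symmetric numerical semigroups of embedding dimension three \cite[Theorem 10.6]{RGS09}. The two counts above also give the classification in \cite[Section 5.2]{GO}.

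\begin{corollary}
The semigroup $S=\langle am_1,am_2,e\rangle$ is uniquely presented if and only if $0<b<m_2$ and $0<c<m_1$.
\end{corollary}

\begin{proof}
Here $S$ is the gluing of $S_1=\langle am_1,am_2\rangle$ and $S_2=\langle e\rangle$, with $d=ae$. Two factorizations of an element of $S_1$ differ by a multiple of $(m_2,-m_1)$. Hence the only Betti element of $S_1$ is $f=am_1m_2$, with factorizations $(m_2,0)$ and $(0,m_1)$, while $S_2$ has none. We must decide when $\#\Z(d)=\#\Z(f)=2$.

By Lemma \ref{Lem-glue}(c), $\#\Z(d)=2$ if and only if $(b,c)$ is the only factorization of $d$ in $S_1$, that is, $b<m_2$ and $c<m_1$. Assume this. By Lemma \ref{Lem-glue}(b), $f$ has a third factorization if and only if $f-d\in S_1$. This means that $(b,c)\leq(m_2,0)$ or $(b,c)\leq(0,m_1)$ coordinatewise, that is, $bc=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} M. Bullejos and P. A. Garc\'{\i}a-S\'anchez, \emph{Minimal presentations for monoids with the ascending chain condition on principal ideals}, Semigroup Forum \textbf{85} (2012), 185--190.

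\bibitem{CGOP} S. T. Chapman, P. A. Garc\'{\i}a-S\'anchez, C. O'Neill and V. Ponomarenko, \emph{Betti elements and full atomic support in rings and monoids}, arXiv:2502.17895.

\bibitem{CKT} H. Charalambous, A. Katsabekis and A. Thoma, \emph{Minimal systems of binomial generators and the indispensable complex of a toric ideal}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3443--3451.

\bibitem{Delorme} C. Delorme, \emph{Sous-mono\"{\i}des d'intersection compl\`ete de $\mathbb N$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976), 145--154.

\bibitem{Eliahou} S. Eliahou, \emph{Courbes monomiales et alg\`ebre de Rees symbolique}, PhD thesis, Universit\'e de Gen\`eve, 1983.

\bibitem{GMV} J. I. Garc\'{\i}a-Garc\'{\i}a, M. A. Moreno-Fr\'{\i}as and A. Vigneron-Tenorio, \emph{Combinatorial properties and characterization of glued semigroups}, arXiv:1104.2835.

\bibitem{GO} P. A. Garc\'{\i}a-S\'anchez and I. Ojeda, \emph{Uniquely presented finitely generated commutative monoids}, Pacific J. Math. \textbf{248} (2010), 91--105; arXiv:0907.4241.

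\bibitem{GS} P. Gimenez and H. Srinivasan, \emph{The structure of the minimal free resolution of semigroup rings obtained by gluing}, J. Pure Appl. Algebra \textbf{223} (2019), 1411--1426.

\bibitem{Redei} L. R\'edei, \emph{The theory of finitely generated commutative semigroups}, Pergamon, Oxford, 1965.

\bibitem{Ros97} J. C. Rosales, \emph{On presentations of subsemigroups of $\mathbb N^n$}, Semigroup Forum \textbf{55} (1997), 152--159.

\bibitem{RGS99} J. C. Rosales and P. A. Garc\'{\i}a-S\'anchez, \emph{Finitely generated commutative monoids}, Nova Science Publishers, New York, 1999.

\bibitem{RGS09} J. C. Rosales and P. A. Garc\'{\i}a-S\'anchez, \emph{Numerical semigroups}, Developments in Mathematics 20, Springer, New York, 2009.

\bibitem{SS} M. \c{S}ahin and L. G. Stella, \emph{Gluing semigroups and strongly indispensable free resolutions}, arXiv:1710.09298.

\bibitem{TA} A. Takemura and S. Aoki, \emph{Some characterizations of minimal Markov basis for sampling from discrete conditional distributions}, Ann. Inst. Statist. Math. \textbf{56} (2004), 1--17.

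\end{thebibliography}

\end{document}
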